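\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,enumerate,hyperref}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{claim}[theorem]{Claim}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{problem}[theorem]{Problem}
\newtheorem{corollary}[theorem]{Corollary}
\newcommand{\eps}{\varepsilon}
\title{Exact Ramsey numbers of paths and long cycles\\ versus complete multipartite graphs}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Let $H$ be the complete multipartite graph with parts of sizes $m_1\le\dots\le m_k$. Pokrovskiy and Sudakov proved that the Ramsey number of $H$ versus a cycle of length at least $n$, or versus the path $P_n$, equals $(k-1)(n-1)+m_1$ when $n\ge 3m_k+5m_{k-1}$. They asked for which $n$ exactly the path has this property. We determine both Ramsey numbers for all $n\ge m_k+2$, provided that at most $\max\{1,k/5\}$ parts are larger than $\eps n$, where $\eps>0$ is an absolute constant. Under this proviso we obtain a necessary and sufficient condition for $P_n$ to be $H$-good. For instance, if $m_1\le \eps m_2$, then $P_n$ is $K_{m_1,m_2}$-good if and only if $n\ge 2m_2-1$. Some such proviso is needed: $P_n$ can fail to be $K_{m,m}$-good for $n=(9m-5)/4$.
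\end{abstract}

\section{Introduction}
The Ramsey number $R(G,H)$ is the least $N$ for which every red-blue colouring of the edges of $K_N$ has a red $G$ or a blue $H$. Write $\chi(H)$ for the chromatic number of $H$, and $\sigma(H)$ for the least possible size of a class in a proper $\chi(H)$-colouring. Burr~\cite{Bu} noted that a connected graph $G$ with at least $\sigma(H)$ vertices satisfies
\begin{equation}\label{burr}
R(G,H)\ge(\chi(H)-1)(|G|-1)+\sigma(H).
\end{equation}
The red graph which shows this is a disjoint union of $\chi(H)-1$ cliques of order $|G|-1$ and one of order $\sigma(H)-1$. Following Burr and Erd\H{o}s~\cite{BE}, one calls $G$ \emph{$H$-good} if equality holds.

This paper concerns the $n$-vertex path $P_n$ and the family $C_{\ge n}$ of all cycles of length at least $n$. Erd\H{o}s, Faudree, Rousseau and Schelp~\cite{EFRS} showed that $P_n$ is $H$-good for large $n$, and Allen, Brightwell and Skokan~\cite{ABS} conjectured that $n\ge\chi(H)|H|$ is enough. Let $K_{m_1,\dots,m_k}$ be the complete $k$-partite graph with parts of sizes $m_1\le\dots\le m_k$. Pokrovskiy and Sudakov~\cite{PS} proved that
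\begin{equation}\label{ps}
R(C_{\ge n},K_{m_1,\dots,m_k})=(k-1)(n-1)+m_1\qquad\text{for } n\ge3m_k+5m_{k-1}.
\end{equation}
They deduced that $P_n$ is $H$-good for $n\ge4|H|$, observed that it is not $K_{m_1,m_2}$-good for $n\le 2m_2-2$, and raised the following problem.

\begin{problem}[\cite{PS}]\label{prob}
Given $H$, for exactly which $n$ is $P_n$ $H$-good?
\end{problem}

Botler, Moreira and de Souza~\cite{BMS} replaced $4|H|$ by $(2+\delta)|H|$ when $\delta m_i\ge 2m_{i-1}^2$ for all $i$. For $k=2$ their proof needs only $n\ge 2m_2+m_1^2$. For cycles of length exactly $n$, Kuang and Wang~\cite{KW}, improving on Haslegrave, Hyde, Kim and Liu~\cite{HHKL}, proved goodness once $n$ is a large constant multiple of $|H|$. All these are sufficient conditions. In the special case $m_1=\dots=m_{k-1}=1$, the path Ramsey numbers were found by Parsons~\cite{Pa} for $k=2$ and by Rousseau and Sheehan~\cite{RS} in general.

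We determine the Ramsey numbers exactly, on both sides of the goodness threshold, whenever most of the parts are small compared with $n$.

\begin{theorem}\label{main}
There is an absolute constant $\eps>0$ with the following property. Let $k\ge2$, let $H=K_{m_1,\dots,m_k}$ with $m_1\le\dots\le m_k$, and suppose that at most $\max\{1,k/5\}$ of the $m_i$ exceed $\eps n$.
\begin{enumerate}[(a)]
\item If $n\ge m_k+2$, then
\[R(C_{\ge n},H)=\max\Big\{(k-1)(n-1)+m_1,\ \max_{i}\,(2k-i)m_i,\ |H|+\Big\lfloor\frac{n-1}2\Big\rfloor\Big\}.\]
\item If $n\ge m_k$, then
\[R(P_n,H)=\max\Big\{(k-1)(n-1)+m_1,\ \max_{i}\,(2k-i)(m_i-1)+1,\ |H|+\Big\lfloor\frac n2\Big\rfloor-1\Big\}.\]
\end{enumerate}
For $k\ge3$ the third term can be omitted from both formulas.
\end{theorem}

The hypothesis holds, for example, if $n\ge m_{k-1}/\eps$, or if $n$ is at least $5/\eps$ times the average part size. Note that $P_n$ is never $H$-good for $n<m_k$. Indeed, if $m_1<n<m_k$ then $k$ disjoint red cliques of order $n-1$ beat (\ref{burr}), and if $n\le m_1$ then so does the bound $R(P_n,H)\ge|H|$. Comparing the terms in (b) therefore gives the following answer to Problem~\ref{prob}.

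\begin{corollary}\label{cor}
Let $H=K_{m_1,\dots,m_k}$ with $k\ge2$ and $m_1\le\dots\le m_k$.
\begin{enumerate}[(i)]
\item If at most $\max\{1,k/5\}$ of the $m_i$ exceed $\eps n$, then $P_n$ is $H$-good if and only if $n\ge2m_2-1$ and $(k-1)(n-1)+m_1>(2k-i)(m_i-1)$ for all $i$.
\item If $m_{k-1}\le\eps m_k$, then $P_n$ is $H$-good if and only if $n\ge 2m_2-1$ for $k=2$, and if and only if $n\ge(km_k-m_1)/(k-1)$ for $k\ge3$.
\end{enumerate}
\end{corollary}

In particular, the example in~\cite{PS} is exactly optimal when $m_1\le\eps m_2$. The ``if'' parts extend to every $k$-chromatic graph $H$ with colour classes of sizes $\sigma(H)=m_1\le\dots\le m_k$.

We do not solve Problem~\ref{prob} in full. The constant $\eps$ is small, and Theorem~\ref{main} does not improve (\ref{ps}) when all parts are comparable with $n$. However, Section~\ref{remarks} shows that the formula in (b) is false without a hypothesis on the parts, and that $k/5$ cannot be replaced by $99k/100$.

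\section{Proof of the main theorem}
The proof performs P\'osa's rotations in a particular order, which gives control over the direction in which edges are traversed. We combine this with the Hamiltonicity of expanders.

We work with the red graph. For a vertex set $A$, let $N(A)$ be the set of vertices outside $A$ with a neighbour in $A$. These are the \emph{neighbours} of $A$, and $N[A]=A\cup N(A)$. An \emph{$a$-set} is a set of $a$ vertices. Two sets are \emph{separated} if they are disjoint and no edge joins them. Thus a blue $K_{m_1,\dots,m_k}$ is a family of pairwise separated sets of sizes $m_1,\dots,m_k$. As in~\cite{MY}, an \emph{$(a,b)$-hole} is an $a$-set and a $b$-set which are separated. All constants in $O(\cdot)$ are absolute and independent of $\eps$.

If $P=p_1\dots p_t$ is a path and $p_tp_i$ is an edge, then the \emph{rotation} with \emph{pivot} $p_i$ turns $P$ into $p_1\dots p_ip_tp_{t-1}\dots p_{i+1}$. Paths obtained by sequences of rotations are \emph{derived} from $P$, and their last vertices form the \emph{ending set} $S$ of $P$. Rotations can be undone, so all derived paths have the same ending set. If a vertex $z$ of a derived path is adjacent to its last vertex, then the successor of $z$ on this path lies in $S$. We also need the following observation.
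\begin{itemize}
\item[$(*)$] Suppose $Q$ is derived from $P$ through paths which all end in a set $X$. If $z\notin X$ is next to a vertex of $X$ on $Q$, then $z$ is next to a vertex of $X$ on $P$.
\end{itemize}
Indeed, the vertices next to $z$ change only when $z$ is the pivot. The first time this happens, $z$ loses an edge of $P$ leading to $X$.

In the next lemma, (i) is due to P\'osa~\cite{Po}, (ii) is due to Brandt, Broersma, Diestel and Kriesell~\cite{BBDK}, and the set $D$ is chosen as in~\cite{PS}. Part (iii) gives $|S|\ge|N(Y)|-O(a)$, where~\cite{PS} has $|S|\ge|N(Y)|/2$.

\begin{lemma}\label{rot}
Let $F$ be a graph on at least $a$ vertices in which every $a$-set has at least $5a$ neighbours. Then there are a set $D$ with $|N[D]|<3a$ and a longest path $P$ of $F-D$ whose ending set $S$ has the following properties.
\begin{enumerate}[(i)]
\item On every derived path, each vertex of $N(S)\setminus D$ is next to a vertex of $S$.
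\item One edge closes a final segment of some derived path into a cycle $C$ containing $N[S]\setminus D$. The vertices of $C$ form a final segment of every derived path.
\item There are an $a$-set $Y\subseteq S$ and a set $\Pi\subseteq S$ with $|\Pi|\ge|N(Y)|-3a$, such that each $w\in\Pi$ ends a derived path which begins with the part of $P$ preceding $w$.
\end{enumerate}
Consequently $B=S\setminus N(D)$ satisfies $N[B]\subseteq V(C)$ and $|B|\ge|N(Y)|-O(a)$.
\end{lemma}
\begin{proof}
Let $D$ be a largest set with $|D|<2a$ and $|N(D)|\le2|D|$. As $|N[D]|<6a$, we have $|D|<a$. In $F'=F-D$ every nonempty set $X$ of size at most $a$ has more than $2|X|$ neighbours, since otherwise it could be added to $D$. Let $P'$ be a longest path of $F'$, with ending set $S$. By maximality $N_{F'}(S)\subseteq V(P')$, and (i) follows from $(*)$.

Let $z$ be the first vertex of $N_{F'}[S]$ on $P'$. No pivot ever precedes $z$, so all derived paths agree up to $z$. Since $|N_{F'}[S]|\ge3$, the vertex $z$ is not in $S$, and so it has a neighbour $w\in S$. The edge $zw$ closes the final segment of a derived path ending at $w$. This proves (ii).

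For (iii) we maintain a current derived path $Q$ and disjoint sets $Y,\Pi$. For each $w\in\Pi$ we store a derived path which ends at $w$ and begins with the part of $Q$ preceding $w$. Start with $Q=P'$ and $Y=\Pi=\emptyset$, and repeat two steps.
\begin{enumerate}
\item Add the last vertex $y$ of $Q$ to $Y$. For every neighbour $z$ of $y$ in $F'$ whose successor $w$ on $Q$ is not in $Y\cup\Pi$, add $w$ to $\Pi$ and store the rotation of $Q$ with pivot $z$. Stop if $|Y|=a$.
\item Remove from $\Pi$ the vertex which comes \emph{last} on $Q$, and replace $Q$ by its stored path.
\end{enumerate}
While a vertex $w$ stays in $\Pi$, the part of $Q$ up to and including $w$ does not change. So the stored paths keep the required property.

We claim that $|N_{F'}(Y)|\le|\Pi|+2|Y|$ after each execution of step 1. Let $z\in N_{F'}(Y)$ be adjacent to $y\in Y$, and let $w$ be the successor of $z$ at the time when $y$ was added. Now $w\in Y\cup\Pi$. If $w\in\Pi$, then $z$ is still the predecessor of $w$ on $Q$. If $w\in Y$, then $z$ is next to a vertex of $Y$ on $P'$ by $(*)$, since each current path after the first is a rotation of an earlier one. This proves the claim. It shows that $\Pi\ne\emptyset$, so step 2 is always possible. When we stop, $|\Pi|\ge|N_{F'}(Y)|-2a\ge|N_F(Y)|-3a$, and we take $P=Q$.
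\end{proof}

The next lemma adapts the classical crossing argument of Dirac and Ore to sets of vertices.

\begin{lemma}\label{cross}
Let $F,C,B$ be as in Lemma~\ref{rot}, and orient $C$. Let $x,y\in V(C)$ be such that both open arcs between them contain at least $a$ vertices of $B$. Let $L_x$ be the shortest arc which starts just after $x$ and contains $a$ vertices of $B$, and define $L_y$ likewise. Then either $F[V(C)]$ has an $x$--$y$ path containing $V(C)\setminus(L_x\cup L_y)$, or some $a$-subset of $B$ has at most $|C|/2+O(a)$ neighbours.
\end{lemma}
\begin{proof}
Write $C=xL_xM_xyL_yM_y$, and put $X=B\cap L_x$ and $X'=B\cap L_y$. Suppose that $z$ and its successor $z^+$ lie on $M_x$, that $z$ is adjacent to $v'\in X'$, and that $z^+$ is adjacent to $v\in X$. Go backwards from $x$ to $v'$, then backwards from $z$ to $v$, then forwards from $z^+$ to $y$. This is the required path. Hence we may assume that $|N(X)\cap M_x|+|N(X')\cap M_x|\le|M_x|+1$, and similarly for $M_y$. The arcs $L_x,L_y$ contain $O(a)$ vertices of $S$, and so $O(a)$ vertices of $N[B]$ by Lemma~\ref{rot}(i). Therefore $|N(X)|+|N(X')|\le|C|+O(a)$.
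\end{proof}

Call a graph \emph{$a$-inseparable} if deleting at most one vertex never splits it into two separated sets of size at least $a$. By Menger's theorem, any two disjoint sets of more than $a$ vertices in such a graph are joined by two disjoint paths.

\begin{lemma}\label{dirac}
Let $F$ be an $a$-inseparable graph with at least $\ell+a$ vertices and no cycle longer than $\ell$. Then some $a$-set has at most $\ell/2+O(a)$ neighbours.
\end{lemma}
\begin{proof}
Let $d$ be the least number of neighbours of an $a$-set. We may assume that $d-\ell/2$ exceeds a large constant times $a$. Take $C,B$ from Lemma~\ref{rot}, so that $|B|\ge d-O(a)$. It suffices to find an $a$-set with at most $\ell-|B|+O(a)$ neighbours.

The graph $F'=F-V(C)$ has at least $a$ vertices and sends no edge to $B$. We are done if some $a$-set of $F'$ has fewer than $5a$ neighbours in $F'$. Otherwise Lemma~\ref{rot} gives $C',B',Y'$ in $F'$. Both cycles have more than $a$ vertices, so there are two disjoint paths from $C$ to $C'$ with no inner vertex on either cycle. Let $T$ consist of their ends on $C$ and of all vertices of $C$ with a neighbour on $C'$. Note that $T\cap B=\emptyset$. Label the end on $C$ of each of the two paths by its end on $C'$, and label every other vertex of $T$ by one of its neighbours on $C'$. Any two vertices with different labels are joined to their labels by disjoint paths.

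At least two labels occur. So we can choose $x,y\in T$ with different labels such that each is labelled differently from the next vertex of $T$ along $C$. If the arc from $x$ or from $y$ to the next vertex of $T$ contains fewer than $a$ vertices of $B$, let $L$ be the complementary arc. Otherwise $L_x$ and $L_y$ avoid $T$, and we let $L$ be the path from Lemma~\ref{cross}, whose other outcome is excluded by our assumption on $d$. In both cases $|L|\ge|B|+|T|-2a$, and the ends of $L$ have different labels $u,v$. Let $L'$ be a longest $u$--$v$ path in $F[V(C')]$. Since $L$ and $L'$ lie on a common cycle,
\[|L'|+|T|\le\ell-|B|+2a.\]
It remains to find an $a$-set $A\subseteq V(C')$ with $|N_{F'}(A)|\le|L'|+O(a)$, because its other neighbours lie in $T$. If one of the open $u$--$v$ arcs of $C'$ has fewer than $a$ vertices of $B'$, or if Lemma~\ref{cross} gives a $u$--$v$ path, then $|L'|\ge|B'|-2a$ and we take $A=Y'$. Otherwise Lemma~\ref{cross} supplies $A$, since $|L'|\ge|C'|/2$.
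\end{proof}

A graph on $t\ge3$ vertices is a \emph{$c$-expander} if $|N(X)|\ge c|X|$ whenever $|X|<t/2c$, and any two disjoint sets of at least $t/2c$ vertices are joined by an edge. Dragani\'c, Montgomery, Munh\'a Correia, Pokrovskiy and Sudakov~\cite[Theorem 7.1]{DMMPS} showed that, for all sufficiently large $c$, every $c$-expander is \emph{Hamilton-connected}: any two vertices are the ends of a Hamilton path. Fix such a $c\ge2$.

\begin{lemma}\label{ham}
If $F$ has at least $(2c+3)a$ vertices and no $(a,a)$-hole, then there is a set $D$ with $|D|<a$ and $|N(D)|\le ca$ such that $F-D$ is Hamilton-connected.
\end{lemma}
\begin{proof}
Let $D$ be a largest set with $|D|<2a$ and $|N(D)|\le c|D|$. At least $a$ vertices lie outside $N[D]$, so $|D|<a$. The graph $F-D$ has $t\ge2ca$ vertices. By maximality of $D$, each of its sets $X$ with $|X|\le a$ has at least $c|X|$ neighbours. If $a<|X|<t/2c$, then $X$ has at least $t-|X|-a\ge t/2\ge c|X|$ neighbours. As there is no $(a,a)$-hole, $F-D$ is a $c$-expander.
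\end{proof}

Our last lemma uses a depth-first search argument of Krivelevich~\cite{Kr}.

\begin{lemma}\label{dfs}
A graph with at least $m$ vertices and no cycle longer than $\ell$ has an $m$-set $A$ with $|N[A]|\le2m+\ell$.
\end{lemma}
\begin{proof}
Take a depth-first search forest and attach its trees to an artificial root. Let $v$ be a lowest vertex with at least $m$ proper descendants. The subtree of each child of $v$ has at most $m$ vertices, so some union $X$ of these subtrees has $m\le|X|<2m$. All neighbours of $X$ lie on the tree path from the root to $v$. If there are at least two, then an edge from $X$ to the highest one closes a cycle through all of them. So $|N(X)|\le\ell$, and any $m$-subset of $X$ will do.
\end{proof}

We are ready to prove the theorem. Throughout, $\ell=n-1$ and $\eps$ is sufficiently small.

\begin{proof}[Proof of Theorem~\ref{main}: lower bounds]
The first term in each formula comes from Burr's colouring.

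For the second term in (b), let the red graph consist of $2k-i$ disjoint cliques of order $m_i-1$. For (a), take a chain of $2k-i$ cliques in which consecutive cliques share one vertex and each clique has $m_i-1$ unshared vertices. This graph has $(2k-i)m_i-1$ vertices and no cycle longer than $m_i+1\le\ell$. In both graphs each clique meets at most one part of a blue $H$, while each part of size at least $m_i$ meets at least two cliques. So a blue $H$ would need $(i-1)+2(k-i+1)>2k-i$ cliques.

For the third term, as in~\cite{PS}, let the red graph be complete bipartite with sides of sizes $|H|-1$ and $s$. It has no cycle with more than $2s$ vertices and no path with more than $2s+1$. Colour the pairs inside the side of size $s$ red as well. These bounds still hold, and only $|H|-1$ vertices meet blue edges. Take $s=\lfloor(n-1)/2\rfloor$ for (a) and $s=\lfloor n/2\rfloor-1$ for (b).
\end{proof}

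\begin{proof}[Proof of Theorem~\ref{main}: upper bounds for $k=2$]
Put $a=m_1\le\eps n$ and $b=m_2$. We prove (a) without using the bound on $b$. Then (b) follows by adding a vertex joined to all others and applying (a) with $n+1$ in place of $n$.

Suppose that $G$ has $N\ge\max\{\ell+a,\,2b,\,a+b+\lfloor\ell/2\rfloor\}$ vertices, no cycle longer than $\ell$, and no $(a,b)$-hole. Then
\begin{equation}\label{big}
|N(A)|\ge N-a-b+1>\ell/2\quad\text{for every $a$-set }A.
\end{equation}
Also $G$ is $a$-inseparable, since of two sets covering $2b-1$ vertices one has size at least $b$. Lemma~\ref{dirac} now gives $N-b\le\ell/2+O(a)$. As $b\le N/2$, we get $N=\ell+O(a)$ and $b\le\ell/2+O(a)$.

Take $D,P,S,C,\Pi,B$ from Lemma~\ref{rot}. At least $a$ vertices lie outside $C$, and they are separated from $B$, so $|B|<b$. Hence $S$, $B$ and $\Pi$ all have size $\ell/2+O(a)$. Write $z^-$ and $z^+$ for the predecessor and successor of $z$ on $P$.

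Let $Y_1$ consist of the last $a$ vertices of $\Pi$ on $P$, and let $P^0$ be the part of $P$ preceding all of them. The rest of $P$ contains $O(a)$ vertices of $S$, and hence $O(a)$ vertices of $N[S]$. So $Y_1$ has at least $\ell/2-O(a)$ neighbours on $P^0$. Each vertex of $Y_1$ ends a derived path beginning with $P^0$, and we rotate these paths using those neighbours as pivots. We obtain a set $S_1\subseteq S\cap V(P^0)$ with $|S\setminus S_1|=O(a)$ and, for each $w\in S_1$, a derived path $Q_w$ of the following form. It follows $P^0$ up to $w^-$, visits the vertices of $P$ outside $P^0$ in some order, and then follows $P^0$ backwards to $w$. In particular, if $w\in S_1$ has a neighbour $z$ on $P^0$, then
\begin{equation}\label{dir}
z^+\in S\ \text{ if $z$ precedes $w$,}\qquad z^-\in S\ \text{ if $z$ follows $w$.}
\end{equation}
A \emph{run} is a maximal subpath of $P$ contained in $S$. Let $r$ be the number of runs.

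\begin{claim}\label{runs}
$r>|S\setminus S_1|+2a$.
\end{claim}
\begin{proof}
Otherwise $r=O(a)$, so $Z=N(B)$ has size $O(a)$ by Lemma~\ref{rot}(i). The sets $B$ and $B'=V(G)\setminus N[B]$ are separated, and both have size $\ell/2+O(a)$. By (\ref{big}), an $a$-subset of either set is adjacent to all but $O(a)$ vertices of that set. Thus a set obtained by adding $O(a)$ vertices to $B$ or to $B'$ spans no $(a',a')$-hole, for some $a'=O(a)$.

Apply Lemma~\ref{ham} to $G_1=G[B\cup Z]$, obtaining a set $D_1$ and a Hamilton-connected graph on $U_1=V(G_1)\setminus D_1$. Then apply it to $G_2=G[B'\cup D_1]$, obtaining $D_2$ and $U_2$. The sets $U_1,U_2,D_2$ partition $V(G)$. The set $N[D_2]$ is contained in $N_{G_2}[D_2]\cup Z\cup N_{G_1}(D_1)$, so it has size $O(a)$. By (\ref{big}) this forces $|D_2|<a$, and so $|U_1|+|U_2|>\ell$. Two disjoint $U_1$--$U_2$ paths, together with Hamilton paths of $G[U_1]$ and $G[U_2]$, now form a cycle longer than $\ell$.
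\end{proof}

\begin{claim}\label{alt}
Only $O(a)$ edges of $P$ have both ends in $S$.
\end{claim}
\begin{proof}
By Claim~\ref{runs}, more than $2a$ runs lie inside $S_1$. Let $X$ consist of the last vertices of the first $a$ of them, and cut $P$ just after the last vertex of $X$ into an initial part $P^1$ and a final part $P^2$. Since $P^1$ contains $O(a)$ runs, $X$ has at most $|S\cap V(P^1)|+O(a)$ neighbours there. Let $z$ be a neighbour of $x\in X$ lying on both $P^2$ and $P^0$. By (\ref{dir}) we have $z^-\in S$. Also $z\notin S_1$, as otherwise (\ref{dir}) would give $x^+\in S$. Hence $X$ has at most $r+O(a)$ neighbours outside $P^1$.

Since $|N(X)|\ge|S|-O(a)$, it follows that $|S\cap V(P^2)|\le r+O(a)$. But $P^2$ contains $r-O(a)$ runs, so only $O(a)$ of its edges lie inside $S$. The symmetric argument, with the first vertices of the last $a$ runs inside $S_1$, gives the same bound for an initial part of $P$ containing $P^1$.
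\end{proof}

Let $I$ be the set of $w\in S_1\cap B$ with $w^-,w^+\in V(P^0)\setminus S$. By Claim~\ref{alt}, $|I|=\ell/2+O(a)$. Call a derived path \emph{clean} if it ends in $I$ and none of its edges joins $I$ to $S$. The paths $Q_w$ with $w\in I$ are clean. A rotation of a clean path which ends in $I$ is again clean, because its pivot lies outside $S$.

The set $I$ is independent: if $w,w'\in I$ were adjacent, the successor of $w'$ on $Q_w$ would lie in $S$. Put $T=N(I)$. Then $T\subseteq V(C)\setminus I$, so $|T|\le\ell/2+O(a)$. We record two facts.
\begin{enumerate}[(A)]
\item Every $a$-subset of $I$ is adjacent to all but $O(a)$ vertices of $T$.
\item If a clean path $Q$ ends at $w$ and $z$ is adjacent to $w$, then the successor of $z$ on $Q$ is not in $T$.
\end{enumerate}
Fact (A) follows from (\ref{big}). For (B), rotate $Q$ with pivot $z$ to get a path $Q'$ ending at this successor. If the successor had a neighbour $w'\in I$, then the edge of $Q'$ leaving $w'$ would lead to $S$. As $w'\ne z$, this edge belongs to $Q$, which is impossible.

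A \emph{defect} is an edge of $P^0$ with both ends in $T$. Choose disjoint subpaths $W_1,E,W_2$ of $P^0$, in this order, each having its ends outside $I$ and containing at least $\ell/8$ vertices of $I$. Do this so that at least $a$ vertices of $I$ precede $W_1$ and at least $a$ follow $W_2$. Write $\{W_1,W_2\}=\{W,M\}$, where $M$ has at least as many defects as $W$. Let $\mathcal F$ be a family of $a$ paths $Q_w$ with $w\in I$, where $w$ follows $W_2$ if $W=W_1$, and $w$ precedes $W_1$ if $W=W_2$. All paths of $\mathcal F$ traverse $W,E,M$ in this order and in the same direction.

\begin{claim}\label{flip}
All but $O(a)$ vertices of $I\cap W$ are adjacent to no end of a defect of $M$.
\end{claim}
\begin{proof}
On the paths of $\mathcal F$, the predecessors of the vertices of $I\cap W$ are distinct vertices of $T$. By (A), all but $O(a)$ vertices of $I\cap W$ end a rotation of a path of $\mathcal F$. This rotation is clean and reverses $M$.

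In the same way, one rotation inside $E$ gives $a$ clean paths with distinct last vertices, on which $W$ is unchanged and $M$ comes after $W$ reversed. A further rotation inside $W$ reaches all but $O(a)$ vertices of $I\cap W$ and restores the direction of $M$. So all but $O(a)$ vertices of $I\cap W$ end two clean paths which traverse $M$ in opposite directions. Now apply (B) to both paths.
\end{proof}

For $Q\in\mathcal F$, consider all paths obtained from $Q$ by zero or more rotations, each of which produces a last vertex in $I\cap W$. These paths are clean. Let $S_Q$ be the set of their last vertices.

\begin{claim}\label{single}
Some $Q\in\mathcal F$ has $|S_Q|\ge\ell/16-O(a)$.
\end{claim}
\begin{proof}
Let $T_W=\{z: z^-,z^+\in I\cap W\}$. The predecessors and the successors of the vertices of $I$ form two subsets of $T$ of size $|I|\ge|T|-O(a)$. Hence $|T_W|\ge\ell/8-O(a)$.

Suppose $z\in T_W$ is adjacent to $v\in S_Q$, and take a path as above ending at $v$. If it contains both $z^-z$ and $zz^+$, then the successor of $z$ lies in $I\cap W$, and so in $S_Q$. Otherwise one of these edges was deleted by a rotation, which made $z^-$ or $z^+$ the last vertex. Either way $z$ is next to $S_Q$ on $P$. Thus every union $X$ of sets $S_Q$ has at most $2|X|$ neighbours in $T_W$. By (A), $|X|\ge a$ implies $|X|\ge\ell/16-O(a)$. The union of all the $S_Q$ has at least $a$ elements. If each $S_Q$ had fewer than $a$, then some union would have between $a$ and $2a$ elements, a contradiction.
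\end{proof}

Fix this $Q$. Let $L$ be its part up to the first vertex of $W$, and $L'$ its part from the last vertex of $W$ onwards. The rotations above delete only edges meeting $I\cap W$. So each resulting path begins with $L$ and contains $L'$ in one of its two directions. By Claims~\ref{flip} and~\ref{single}, there is an $a$-set $A\subseteq S_Q\cap W$ which is adjacent to no end of a defect of $M$, and whose vertices end clean paths traversing $L$ and $L'$ in common directions.

By (B), each edge of $L$ or $L'$ has at most one end in $N(A)$. The same holds for each edge of $W$ which is not a defect. The defects of $M$ have no end in $N(A)$, and they are at least as numerous as the defects of $W$. Let $Q^*$ be the final segment of $Q$ on $V(C)$. It contains $N(A)$ and the defects of $M$, so there are at most $|C|-1$ incidences between its edges and $N(A)$. The last vertex of $Q^*$ lies in $I$, so every vertex of $N(A)$, except possibly the first vertex of $Q^*$, lies on two of its edges. Hence $2|N(A)|\le|C|\le\ell$, contradicting (\ref{big}).
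\end{proof}

\begin{proof}[Proof of Theorem~\ref{main}: upper bounds for $k\ge3$]
Put $\tau=1$ in case (a) and $\tau=0$ in case (b). Let $N$ be the maximum of the first two terms of the formula. Let $G$ be an $N$-vertex graph with no cycle on more than $\ell$ vertices and, if $\tau=0$, no such path. We look for pairwise separated sets of sizes $m_1,\dots,m_k$.

Put $q=\max\{1,\lfloor k/5\rfloor\}$, $j=k-q$ and $a=m_j\le\eps n$. Let $\theta=\ell/2+\lambda a$, where $\lambda$ is an absolute constant which is large compared with the constants in the $O(a)$ terms below. For small $\eps$ we have $\theta\le0.51\ell$ and $\ell\ge200a$.

\begin{claim}\label{piece}
Let $F$ be an induced subgraph of $G$ on at least $a$ vertices in which $|N_F[A]|>\theta$ for every $a$-set $A$. Then there is $I\subseteq V(F)$ with $|N_F(I)|\le\tau$ and $\theta<|N_F[I]|\le\ell+a$. Moreover, if $I$ spans no $(a,a)$-hole, then some $D_I\subseteq I$ satisfies $|D_I|<a$, $|N_F(D_I)|=O(a)$ and $|N_F[I]|\le\ell+|D_I|$.
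\end{claim}
\begin{proof}
Let $I$ be a minimal set with $|I|\ge a$ and $|N_F(I)|\le\tau$. Then $|N_F[I]|>\theta$. If $\tau=1$, let $J=F[N_F[I]]$. This graph is $(a+1)$-inseparable, since otherwise a side of the split avoiding $N_F(I)$ would contradict minimality. If $\tau=0$, then $F[I]$ is connected, by minimality and because $|I|\ge2a$. In this case let $J$ be the $2$-connected graph obtained by joining a new vertex to all of $F[I]$. In both cases $J$ has no cycle longer than $\ell+1-\tau$. If $|N_F[I]|>\ell+a$, then Lemma~\ref{dirac} gives an $(a+1)$-set with at most $\ell/2+O(a)$ neighbours in $J$. It contains an $a$-set $A\subseteq I$, and $|N_F[A]|\le\theta$, a contradiction.

If $I$ spans no $(a,a)$-hole, take $D_I$ from Lemma~\ref{ham} applied to $F[I]$, and put $U=I\setminus D_I$. Then $F[U]$ is Hamiltonian, so $|U|\le\ell$, and we are done if $N_F(I)=\emptyset$. Suppose $N_F(I)=\{v\}$. No vertex $z\ne v$ meets all $v$--$U$ paths in $J$, as otherwise the component of $J-z$ containing $U\setminus\{z\}$ would contradict minimality. By Menger's theorem there are two $v$--$U$ paths sharing only $v$. With a Hamilton path of $F[U]$ they form a cycle, so $|U|+1\le\ell$.
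\end{proof}

Start with $F=G$ and repeat the following while $|F|\ge a$. If some $a$-set $A$ has $|N_F[A]|\le\theta$, call it a \emph{small set} and delete $N_F[A]$ from $F$. Otherwise take $I$ from Claim~\ref{piece}, call it a \emph{piece}, and delete $N_F[I]$. The vertex of $N_F(I)$, if there is one, is the \emph{root} of $I$. The small sets and pieces are pairwise separated.

Suppose first that we reach $j$ small sets, and stop at that moment. They provide the first $j$ parts. Remove from $G$ the $j$ sets $N_F[A]$ and all roots. This removes at most $j\theta+2N/\ell\le0.51j\ell+0.01N$ vertices, and what remains is separated from the small sets. Note that $m_i\le N/(2k-i)+1$ for all $i$. If $q=1$, then at least $0.48N\ge m_k$ vertices remain, and we are done. If $2\le q\le k/5$, we find parts $j+1,\dots,k-1$ one at a time by Lemma~\ref{dfs}, deleting each together with its neighbours, and take the last part from what is left. There is room for this, because
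\begin{align*}
0.51j\ell+0.01N+\sum_{i=j+1}^{k-1}(2m_i+\ell)+m_k
&\le(0.51k+0.49q-1)\ell+2q+0.01N+\sum_{s=1}^{q}\frac{2N}{k+s}\\
&\le0.61(k-1)\ell+0.01N+2N\ln1.2<N.
\end{align*}

So assume that the process ends with fewer than $j$ small sets. It leaves a set $Z$ with $|Z|<a$, which is separated from all small sets and pieces. Charge each deleted vertex to the small set or piece with which it was deleted. A small set has charge at most $\theta$, and a piece has charge at most $\ell+a$. We now create further small sets, writing $p$ and $t$ for the current numbers of small sets and pieces.

First, while $p\le j-2$ and some piece spans an $(a,a)$-hole, replace that piece by the two sides of the hole. They become small sets and share its charge, which is at most $2\theta$.

If still $p\le j-2$, then every piece $I$ has a set $D_I$ as in Claim~\ref{piece}. Call these sets, and $Z$, \emph{spare}. While $p\le j-2$ and the unused spare sets have total size at least $m_{p+1}$, form a new small set from some of them, of total size between $m_{p+1}$ and $2a$. Whenever $D_I$ is used, remove it and its neighbours from $I$. The new small set is charged with its own vertices and these neighbours, which is $O(a)\le\theta$ in total.

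At the end $p\le j$, the $i$th small set has at least $m_i$ vertices, and every piece has at least $\theta-O(a)>\ell/2$ vertices. All these sets are pairwise separated.

\begin{claim}
$p+t\ge k$.
\end{claim}
\begin{proof}
Suppose $p+t\le k-1$. If $p\ge j-1$, then $p\ge k/3$, and
\[N\le p\theta+t(\ell+a)+a\le(k-1)\ell-0.49p\ell+ka<(k-1)\ell.\]
If $p\le j-2$, then the unused spare sets have total size less than $m_{p+1}$, so $N<p\theta+t\ell+m_{p+1}$. The right side is at most $(k-1)\ell+m_1$ if $p=0$, and at most $(k-1)\ell$ if $p\ge1$. Each case contradicts the choice of $N$.
\end{proof}

If $p\ge1$ and $Z$ is unused, charge it to the first small set. If $p=0$, enlarge the piece found last by adding to it $Z$ and its root, if any. It stays separated from the other pieces and now has no root. In both cases the charges sum to $N$.

Use the small sets for the first $p$ parts. Write $t=k-p+r$ with $r\ge0$, and order the pieces so that $|I_1|\ge\dots\ge|I_t|$. Any two pieces together have at least $\ell+1\ge m_k$ vertices, so we are done if $r\ge k-p$. Otherwise use the last $2r$ pieces in pairs for the $r$ largest parts, and use $I_h$ for part $k-r-h+1$, where $1\le h\le k-p-r$. This succeeds unless $|I_h|\le m_i-1$ for some $h$, with $i=k-r-h+1$.

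In that case $m_i>a$, so $i>j$, and $u=N/(2k-i)$ satisfies $u\ge(k-1)\ell/(k+q-1)\ge2\ell/3$. Each small set has charge at most $\theta+a<u$. Each of $I_1,\dots,I_{h-1}$ has charge at most $\ell+2a<2u$. Each other piece has charge at most $m_i-1+\tau\le u$, and at most $m_i-1<u$ if it has no root. There is a small set or a piece without a root, so
\[N<\big(p+2(h-1)+(t-h+1)\big)u=(2k-i)u=N.\]
This contradiction completes the proof.
\end{proof}

\section{Concluding remarks}\label{remarks}
It is tempting to guess that Theorem~\ref{main}(b) holds for all $n\ge m_k$, with no assumption on the parts. In particular $P_n$ would be $K_{m,m}$-good for all $n\ge2m-1$. This is false. For $r\ge0$ put $m=4r+5$, $t=6r+7$ and $n=9r+10=(9m-5)/4$. Take a red clique on $\{u_1,\dots,u_t\}\cup X$, where $|X|=r$, and add vertices $x_1,\dots,x_t$, with $x_i$ joined in red to $u_i$ and to $X$. Each $x_i$ in the interior of a red path uses an edge to $X$. So a red path contains at most $2r+2$ of the $x_i$, and at most $t+3r+2=n-1$ vertices. One side of an $(m,m)$-hole would avoid the clique. Together with its neighbours it would have $2m+r$ vertices, leaving only $m-1$ for the other side. The graph has $13r+14=n-1+m$ vertices, so $P_n$ is not $K_{m,m}$-good. We do not know whether $n\ge(9/4+o(1))m$ is sufficient.

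For large $k$, a positive proportion of the parts has to be small. Let $s>50$, $n=6s+2$ and $k=100r$, and let $H$ have $r$ parts of size $1$, $49r$ of size $3s$ and $50r$ of size $4s$. Let the red graph have $86r$ components, each a clique of order $3s$ completely joined to an independent set of order $4s$. It has no $P_n$. A blue $H$ uses at most $4s$ vertices of each component, since it either avoids the clique or has only one part there. As $344rs<|H|$, we get $R(P_n,H)>602rs$, which exceeds every term in Theorem~\ref{main}(b). Thus the best constant in place of $1/5$ in that statement lies between $1/5$ and $99/100$. A full solution of Problem~\ref{prob} will have to account for both constructions of this section.

Finally, it would be interesting to have an analogue of Theorem~\ref{main}(a) for cycles of length exactly $n$, which would sharpen the results of~\cite{HHKL,KW}.

\end{document}
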